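# The fluctuation laws of quantized toral automorphisms for every deformation parameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andries, Benatti, De Cock and Fannes constructed an asymptotic state for hyperbolic automorphisms of the noncommutative torus. They found its fluctuation law for almost every deformation parameter θ and for a countable set of exceptional ones. We give a necessary and sufficient condition for this state to exist, and compute the fluctuation law whenever it does. The laws that do not depend on the observable are exactly the Askey–Wimp–Kerov laws with fourth moment 2+p, 0≤p≤1. Each occurs on a set of θ of Hausdorff dimension 1−p. We also prove a functional central limit theorem for ordinary time sums. We characterize the θ for which they converge to q-Brownian motion, and show that these θ form a set of dimension 1−q.

## 1. Setting and previous results

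Write $e(x)=e^{2\pi ix}$ and $\sigma(m,n)=m_1n_2-m_2n_1$. For $\theta\in[0,1)$, the rotation algebra $\mathcal A_\theta$ is generated by unitaries $W(m)$, $m\in\mathbb Z^2$, with
$$W(m)W(n)=e(\theta\sigma(m,n)/2)\,W(m+n).$$
Its canonical trace is $\phi(W(m))=\delta_{m,0}$. Fix $T\in SL_2(\mathbb Z)$ with trace $\tau>2$ and eigenvalues $\lambda>1>\lambda^{-1}$. The dynamics is $\alpha(W(m))=W(Tm)$.

Put $\hat a(m)=\phi(aW(-m))$. A *polynomial* is a finite linear combination of the $W(m)$. An element $a$ is *centred* if $\phi(a)=0$. A *normalized observable* is a centred $a=a^*$ with $\phi(a^2)=1$.

Let $\operatorname{Avg}_t=\lim_N\frac1N\sum_{0\le t<N}$. Let $a^{(i)}$ be the copy of $a$ in the $i$-th factor of a free product of copies of $\mathcal A_\theta$. The *asymptotic state* of [1] is defined, for labels $\nu(k)\in\{1,\dots,L\}$, by
$$\phi_\infty\big(a_1^{(\nu(1))}\cdots a_r^{(\nu(r))}\big)=\operatorname{Avg}_{t_L}\cdots\operatorname{Avg}_{t_1}\phi\big(\alpha^{t_{\nu(1)}}(a_1)\cdots\alpha^{t_{\nu(r)}}(a_r)\big).$$
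It *exists* if, for every word, each successive limit exists for all values of the remaining times. The *fluctuation* of a centred $a$ is $F_N(a)=N^{-1/2}\sum_{i=1}^Na^{(i)}$.

**Previous results.** Building on Narnhofer [2] and Narnhofer–Thirring [3], the paper [1] proves the following.

* For almost every θ, the state $\phi_\infty$ exists and the fluctuations are semicircular.
* For the countably many $\theta\equiv\ell\lambda+r(\lambda-1)/(\tau-2)$, with integers $\ell$ and $0\le r\le\tau-3$, the state exists. The fluctuations are Gaussian if $r=0$, and otherwise their moments are expressed as sums over pairings.

To my knowledge these remain the best results on fluctuations of this system. Neshveyev's later work [4] concerns entropy at asymptotically abelian parameters.

There are also central limit theorems that take the commutation structure as input. Speicher [5] uses independent random signs, Mingo–Nica [6] use random phases, and Cébron–Oliveira Santos–Youssef [7] use a convergent sequence of independence graphs. In our system all phases are determined by the single number θ, and those theorems do not say which laws occur or for which θ.

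## 2. New results

Let $V=\mathbb RI+\mathbb RT$, and let $O=V\cap M_2(\mathbb Z)$, a lattice in $V$. On the 2-torus $X=V/O$ define
$$Sx=Tx,\qquad x_\theta=\theta I,\qquad \chi_{m,n}(x)=e(\sigma(m,xn)).$$
We write $(u,u')$ for the element of $V$ with eigenvalues $u$ and $u'$ on the expanding and contracting eigenlines of $T$. Then $S(u,u')=(\lambda u,u'/\lambda)$ and $x_\theta=(\theta,\theta)$. So $S$ is a hyperbolic automorphism of $X$. The commutation relations read
$$W(T^sm)W(T^tn)=\chi_{m,n}(S^{t-s}x_\theta)\,W(T^tn)W(T^sm).\tag{1}$$
A point $x$ is *generic* for a measure $\mu$ if $\frac1N\sum_{t<N}\delta_{S^tx}\to\mu$ weakly.

### Existence and the general law

Call θ **regular** if both of the following hold.

* **(R1)** The point $x_\theta$ is generic for some measure $\mu$.
* **(R2)** The limit $\operatorname{Avg}_t z^tf(S^tx_\theta)$ exists for all $f\in C(X)$ and $z\in\Gamma$. Here $\Gamma$ is the countable group generated by the eigenvalues of $g\mapsto g\circ S$ on $L^2(\mu)$.

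Let $K$ be the compact dual of the discrete group $\Gamma$, and let $\iota\in K$ be the character $\iota(z)=z$. By Stone–Weierstrass, (R2) says that $(S^tx_\theta,\iota^t)$ equidistributes for some measure $\rho$ on $X\times K$. Let $P_z$ be the projection onto $\{g:g\circ S=zg\}$, and put
$$\Phi[f](\cdot,\kappa)=\sum_{z\in\Gamma}\kappa(z)^{-1}P_zf\in L^2(\mu),\qquad\kappa\in K.$$

The pairs of a pairing are called *chords*. A chord $k$ has endpoints $k^-<k^+$, and $k\to l$ means $k^-<l^-<k^+<l^+$. A *labelled pairing* $\nu$ of $\{1,\dots,2d\}$ is a pairing whose chords are numbered $1,\dots,d$. Set $\varepsilon_{ij}=1$ if $j\to i$, $\varepsilon_{ij}=-1$ if $i\to j$, and $\varepsilon_{ij}=0$ otherwise.

**Theorem A.** *The state $\phi_\infty$ exists if and only if θ is regular. In that case, for centred $a_k\in\mathcal A_\theta$, the odd joint moments of the $F_N(a_k)$ tend to $0$, and $\phi_\infty(F_N(a_1)\cdots F_N(a_{2d}))$ tends to*
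$$\frac1{d!}\sum_\nu\sum_{m_1,\dots,m_d}\prod_{k=1}^d\hat a_{k^-}(m_k)\hat a_{k^+}(-m_k)\int\prod_{i<j}\Phi\big[\chi_{m_j,m_i}^{\varepsilon_{ij}}\big](x_i,\kappa_j)\prod_{k=1}^d d\rho(x_k,\kappa_k).\tag{2}$$
*For a normalized observable $a$, these moments determine a unique law $\mathcal L_\theta(a)$.*

**Example.** Every $\theta\in\mathbb Q(\lambda)$, and in particular every rational θ, is regular. Write $\theta=r_0+r_1\lambda$ with $r_i\in\mathbb Q$. The point $y=r_0I+r_1T$ is a torsion point of $X$, so it has a least period $P$. The point $x_\theta$ lies on its stable line. Hence θ is regular, $\Gamma$ consists of the $P$-th roots of unity, and the integral in (2) equals
$$P^{-d}\sum_{k\in(\mathbb Z/P)^d}\prod_{i<j}\chi_{m_j,m_i}^{\varepsilon_{ij}}(S^{k_i-k_j}y).$$
The exceptional parameters of [1] all have $P=1$.

### Laws independent of the observable

Let $\eta$ be Haar measure on $X$, and put $\mu_p=p\delta_0+(1-p)\eta$. For $p\in[0,1]$, let $\mathrm{AWK}_p$ be the symmetric law whose monic orthogonal polynomials satisfy
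$$xH_k=H_{k+1}+(1+(k-1)p)H_{k-1}.$$
These are the Askey–Wimp–Kerov laws [8], scaled to variance one. They run from the semicircle at $p=0$ to the Gaussian at $p=1$. They also arise in a matrix model that alternates commuting and free increments [9].

For real $p$ define
$$E_p=\{\theta:\ \operatorname{Avg}_t e(\theta\sigma(m,T^tn))=p\ \text{ for all }m,n\ne0\}.$$

**Theorem B.** *For $p\in\mathbb R$ the following are equivalent.*

1. *$\phi_\infty$ exists, and $\mathcal L_\theta(a)$ has fourth moment $2+p$ for every normalized observable $a$.*
2. *$p\in[0,1]$ and $x_\theta$ is generic for $\mu_p$.*
3. *$\theta\in E_p$.*
4. *$p\in[0,1]$, $\phi_\infty$ exists, and $\mathcal L_\theta(a)=\mathrm{AWK}_p$ for every normalized observable $a$.*

In particular, the sufficient condition $\theta\in E_0$ used in [1] for the semicircle law is also necessary.

### Ordinary time sums

For a centred polynomial $a$ and a bounded interval $I\subset[0,\infty)$, put
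$$B_N(I,a)=N^{-1/2}\sum_{t\in NI\cap\mathbb Z}\alpha^t(a)\in\mathcal A_\theta.$$
No free product or iterated limit is involved here. Let $C(a,b)=\sum_{t\in\mathbb Z}\phi(a\,\alpha^t(b))$, which is a finite sum. We say that the time sums *converge to $q$-Brownian motion* [10] if, for all such $I_j$ and $a_j$,
$$\phi\big(B_N(I_1,a_1)\cdots B_N(I_r,a_r)\big)\to\sum_{\text{pairings }\pi}q^{\operatorname{cr}(\pi)}\prod_{k\in\pi}|I_{k^-}\cap I_{k^+}|\,C(a_{k^-},a_{k^+}).\tag{3}$$
Here $\operatorname{cr}$ counts crossings and $0^0=1$. Call θ **$q$-uniform** if, for all $m,n\neq0$,
$$\sup_{\xi\in\mathbb R}\Big|\sum_{0\le t<N}\big(e(\theta\sigma(m,T^tn))-q\big)e(t\xi)\Big|=o(N).$$
Taking $\xi=0$ shows that every $q$-uniform θ lies in $E_q$.

**Theorem C.** *Let $q\in\mathbb R$.*

* *(a) The time sums converge to $q$-Brownian motion if and only if θ is $q$-uniform.*
* *(b) One has $\phi(B_N([0,1),a)^4)\to(2+q)C(a,a)^2$ for all centred self-adjoint polynomials $a$ if and only if $\theta\in E_q$.*
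* *(c) For $q\in\{0,1\}$, every $\theta\in E_q$ is $q$-uniform. So for free and for classical Brownian motion, convergence of the fourth moments implies (3).*

### Sizes of the parameter sets

**Theorem D.**

* *(a) For every $S$-invariant probability measure $\mu$, with entropy $h(\mu)$, the set of θ with $x_\theta$ generic for $\mu$ has Hausdorff dimension $h(\mu)/\log\lambda$.*
* *(b) For $q\in[0,1]$, both $E_q$ and the set of $q$-uniform θ are uncountable and have dimension exactly $1-q$. For $q=0$ they have full measure.*
* *(c) The set of θ for which $\phi_\infty$ does not exist is Lebesgue null and has dimension $1$.*

For $q$-uniform θ with $0<q<1$, the two kinds of fluctuation therefore differ. Iterated averages give $\mathrm{AWK}_q$, which has unbounded support. Time sums give the compactly supported $q$-Gaussian law.

## 3. Preliminaries

**Characters.** The $\chi_{m,n}$ are characters of $X$ with trivial common kernel, so they generate $\hat X\cong\mathbb Z^2$. For $m,n\neq0$ the character $\chi_{m,n}$ is nontrivial, since $\sigma(m,n)=\sigma(m,Tn)=0$ would make $n$ a rational eigenvector.

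The adjugate map $J(u,u')=(u',u)$ preserves $O$, fixes $x_\theta$, and satisfies $JS=S^{-1}J$. We have
$$\chi_{m,Tn}=\chi_{m,n}\circ S,\qquad\chi_{Tm,n}=\chi_{m,n}\circ S^{-1},\qquad\chi_{m,n}\circ J=\chi_{-n,m}.\tag{4}$$

**Paired words.** Given a pairing, place $W(T^{t_k}m_k)$ at $k^-$ and its inverse at $k^+$. Reorder the word so that the two letters of each chord are adjacent. Two disjoint or nested chords contribute no phase, and two crossing chords contribute a commutator. By (1), the word equals the scalar
$$\prod_{k\to l}\chi_{m_k,m_l}(S^{t_l-t_k}x_\theta).\tag{5}$$

**Reduced polynomials.** No power of $T$ has eigenvalue $-1$. So we can fix a set $R=-R$ of representatives of the $T$-orbits in $\mathbb Z^2\setminus\{0\}$. Call a polynomial $a$ *reduced* if $\hat a$ is supported in $R$.

For a normalized observable $a$, put
$$f_a=\sum_{m,n}|\hat a(m)|^2|\hat a(n)|^2\chi_{m,n}.$$
Since $|\hat a|$ is even, $f_a$ is real and invariant under $x\mapsto-x$ and under $J$.

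**Lemma 1 (rigidity).** *Let $\mu$ be an $S$-invariant probability measure, and let $p\in\mathbb R$. Suppose $\int f_a\,d\mu=p$ for every reduced normalized observable $a$. Then $p\in[0,1]$ and $\mu=\mu_p$.*

*Proof.* Let $\bar\mu$ be the average of the images of $\mu$ under $\pm\mathrm{id}$ and $\pm J$. It is $S$-invariant and satisfies the same hypothesis. By (4), the function $Q(m,n)=\int\chi_{m,n}\,d\bar\mu$ is symmetric, is even in each variable, and depends only on the orbits of $m$ and $n$. Taking $\hat a$ supported on $\{\pm m\}$, and then on $\{\pm m,\pm n\}$, gives $Q(m,n)=p$ for all $m,n\ne0$.

For fixed $m\ne0$, the map $n\mapsto\chi_{m,n}$ is an injective homomorphism $\mathbb Z^2\to\hat X$. Its image has finite index $M$, so it contains all $M$-th powers. Hence the image of $\bar\mu$ under $x\mapsto Mx$ has all nontrivial Fourier coefficients equal to $p$. This image is therefore $\mu_p$, and positivity gives $p\in[0,1]$.

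Let $X_M$ be the finite kernel of $x\mapsto Mx$. Then $\bar\mu(X_M)=p$. The restriction of $\bar\mu$ to $X\setminus X_M$ is invariant. It is also absolutely continuous, since its image under the covering $x\mapsto Mx$ is. By ergodicity of $\eta$, this restriction equals $(1-p)\eta$.

It follows that $\int_{X_M}\chi_{m,n}\,d\bar\mu=p=\bar\mu(X_M)$ for all $m,n$. So every atom of $\bar\mu$ lies in the common kernel $\{0\}$, and $\bar\mu=\mu_p$. Finally, $\mu\le4\bar\mu$ and $\mu(\{0\})=p$. Ergodicity of $\eta$ now gives $\mu=\mu_p$. ∎

## 4. Proof of Theorem A

**Step 1: reduction to phases.** We claim that $\phi_\infty$ exists if and only if the successive averages of
$$G_0(t_1,\dots,t_L)=\prod_{i<j}f_{ij}(S^{t_i-t_j}x_\theta)\tag{6}$$
exist for all $L$ and all $f_{ij}\in C(X)$. Existence of successive averages is preserved by linear combinations and uniform limits. So it suffices to consider words in the $W(m)$ and characters $f_{ij}$.

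By (1), the word $W(m)^{(j)}W(n)^{(i)}W(-m)^{(j)}W(-n)^{(i)}$ evaluates to the scalar $\chi_{m,n}(S^{t_i-t_j}x_\theta)$. Products of such words realize (6) for arbitrary characters $f_{ij}$. This proves one direction.

Conversely, sort a word by labels using (1). It becomes a constant times
$$G_0\cdot W(T^{t_1}v_1)\cdots W(T^{t_L}v_L),$$
where the $f_{ij}$ are characters and $v_i$ is the sum of the vectors with label $i$. If all $v_i$ vanish, its trace is a constant times $G_0$.

Otherwise, let $i$ be least with $v_i\ne0$. The trace is $G_0$ times a bounded function of $t_i,\dots,t_L$. For fixed $t_{i+1},\dots,t_L$, that function is nonzero for at most one $t_i$. So the first $i-1$ averages exist and the $i$-th is zero. This proves the claim. It also shows that
$$\phi_\infty\text{ vanishes on a word in the }W(m)\text{ unless all }v_i=0.\tag{7}$$

**Step 2: regularity is necessary.** Taking $L=2$ and $t_2=0$ in (6) gives (R1).

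The eigenvalues are closed under inversion, so any $z\in\Gamma$ is a product $z_1\cdots z_r$ of eigenvalues. Take $L=r+2$. For $i\le r$ set $f_{i,r+1}=f_i$ and $f_{i,r+2}=g_i$. Set $f_{r+1,r+2}=f$, and let all other $f_{ij}$ equal $1$. At $t_{r+2}=0$, the $(r+1)$-th average is
$$\operatorname{Avg}_t\ f(S^tx_\theta)\prod_{i\le r}\int (f_i\circ S^{-t})\,g_i\,d\mu .$$
It exists for continuous $f_i,g_i$. By approximation, which is uniform in $t$, it exists for all $f_i,g_i\in L^2(\mu)$. Choose unit vectors with $f_i\circ S^{-1}=z_if_i$, and put $g_i=\bar f_i$. This gives (R2).

**Step 3: regularity is sufficient.** Let $\mathsf P=\sum_zP_z$. The modulus of an eigenfunction is invariant, so bounded eigenfunctions span a dense subspace of the range of $\mathsf P$. Their span is a unital algebra closed under conjugation. Hence $\mathsf P$ is a conditional expectation.

The map $\kappa\mapsto\Phi[f](\cdot,\kappa)$ is continuous into $L^2(\mu)$, and
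$$\Phi[f](\cdot,\iota^t)=(\mathsf Pf)\circ S^{-t}.$$
The powers of $\iota$ are dense in $K$, so $|\Phi[f]|\le\|f\|_\infty$. We choose jointly measurable versions. The choice does not matter, because $x_i$ and $\kappa_j$ are independent for $i\ne j$.

We show by induction that $r$ averages turn (6) into
$$G_r=\prod_{r<i<j}f_{ij}(S^{t_i-t_j}x_\theta)\int\prod_{i<j\le r}\Phi[f_{ij}](x_i,\kappa_j)\prod_{i\le r<j}f_{ij}(S^{-t_j}x_i)\,d\rho^{\otimes r}.$$
Fix $t_j$ for $j>r+1$, and write $t=t_{r+1}$ and $f_i=f_{i,r+1}$. Conditioning on $x_1,\dots,x_r$ gives
$$G_r=g(S^tx_\theta)\int H(x_1,\dots,x_r)\prod_{i\le r}f_i(S^{-t}x_i)\,d\mu^{\otimes r}.$$
Here $H$ is bounded and independent of $t$, and $g=\prod_{j>r+1}f_{r+1,j}\circ S^{-t_j}$ is continuous.

The difference $\bigotimes f_i-\bigotimes\mathsf Pf_i$ is a finite sum of elementary tensors, each with a factor $f_i-\mathsf Pf_i$. That factor has an atomless spectral measure. The spectral measure of a tensor product is the convolution of those of its factors, so it is also atomless. By Wiener's lemma, replacing every $f_i$ by $\mathsf Pf_i$ changes $G_r$ by a sequence whose absolute value has Cesàro mean zero.

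After this replacement we have $g(S^tx_\theta)\Psi(\iota^t)$, where
$$\Psi(\kappa)=\int H\prod_{i\le r}\Phi[f_i](x_i,\kappa)\,d\mu^{\otimes r}$$
is continuous. The average is $\int g(x)\Psi(\kappa)\,d\rho=G_{r+1}$, which completes the induction. Thus $\phi_\infty$ exists, and the full average of (6) is
$$\int\prod_{i<j}\Phi[f_{ij}](x_i,\kappa_j)\,d\rho^{\otimes L}.\tag{8}$$

**Step 4: the limit law.** We use the standard counting argument of [11]. The value of $\phi_\infty$ on a word is unchanged by order-preserving relabelling, and is bounded by the product of the norms of the letters. By (7) and norm approximation, it vanishes if some label occurs only once and carries a centred letter.

Expand a moment of order $r$. An order pattern with $L$ distinct labels occurs $\binom NL$ times, with weight $N^{-r/2}$. So only labelled pairings survive, each with weight $1/d!$, where $r=2d$.

For polynomials, (7), (5) and (8) now give (2). Formula (2) is continuous in the $\ell^2$ norms of the $\hat a_k$, so it extends to all centred elements. For a normalized observable, the limiting moment sequence is positive definite because $\phi_\infty$ is positive. It is bounded by the Gaussian moments, so it determines a unique law. ∎

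**Remark.** Condition (R2) does not follow from (R1). Let $y$ have least period $P\ge2$. By specification, some orbit shadows $S^{t+j}y$ for $j!+O(1)\le t<(j+1)!$ and all large $j$. The error is exponentially small away from the ends of these ranges. Slide its initial point along the stable line to a point $x_\theta$, which is then generic for the uniform measure on the orbit of $y$. Take $z=e(1/P)$ and a continuous $f$ with $f(S^ky)=z^{-k}$. The mean of $z^tf(S^tx_\theta)$ up to time $(j+1)!$ is $z^{-j}+o(1)$, which diverges.

## 5. Proof of Theorem B

**(2)⇔(3).** The forward implication holds because $\chi_{m,n}$ is nontrivial. For the converse, apply Lemma 1 to each weak limit point of the empirical measures of $x_\theta$.

**(1)⇒(2).** We have $\int\Phi[f](x,\kappa)\,d\mu(x)=\int f\,d\mu$. So formula (2) gives the fourth moment $2+\int f_a\,d\mu$, and Lemma 1 applies.

**(2)⇒(4).** Since $\eta$ is mixing, the only eigenvalue on $L^2(\mu_p)$ is $1$. So θ is regular, $K$ is trivial, and $\Phi[\chi]=1_{\{0\}}$ for every nontrivial character $\chi$. Formula (2) becomes
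$$M_{2d}=\frac1{d!}\sum_\nu p^{\,c(\nu)},$$
where $c(\nu)$ is the number of chords crossed by some chord with a larger label.

Let $A_d=d!\,M_{2d}$. Deleting chord $1$ does not change the contribution of the other chords. Chord $1$ itself contributes the factor $p+(1-p)1[\text{chord 1 is uncrossed}]$. An uncrossed chord enclosing $2k$ points has $2d-2k-1$ possible positions, and it separates the inner chords from the outer ones. Therefore
$$A_d=p\binom{2d}2A_{d-1}+(1-p)\sum_{k=0}^{d-1}(2d-2k-1)\binom{d-1}kA_kA_{d-1-k}.$$
Symmetrizing under $k\mapsto d-1-k$ replaces $2d-2k-1$ by $d$. Dividing by $d!$ gives
$$M_{2d}=p(2d-1)M_{2d-2}+(1-p)\sum_{k=0}^{d-1}M_{2k}M_{2d-2-2k}.\tag{9}$$

For $b>0$, let $Y_b$ be the unique formal power series with
$$Y_b=1+z\big[(b-p)Y_b^2+pY_b+2pzY_b'\big].$$
By (9), $Y_1=\sum_d M_{2d}z^d$. Substituting $1/Y_b=1-bzY$ gives $Y=1+z[bY^2+pY+2pzY']$, so $Y=Y_{b+p}$. Hence $Y_1$ is the Stieltjes continued fraction with coefficients $1,1+p,1+2p,\dots$. This is the moment series of $\mathrm{AWK}_p$.

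**(4)⇒(1).** By (9), $M_4=2+p$. ∎

## 6. Proof of Theorem C

**Lemma 2.** *For $n_1,\dots,n_r\in R$ and bounded intervals $I_j$,*
$$\phi\Big(\prod_{j=1}^rB_N(I_j,W(n_j))\Big)=\sum_\pi N^{-r/2}\sum_{(t_k)}\prod_{k\to l}\chi_{n_{k^-},n_{l^-}}(S^{t_l-t_k}x_\theta)+O(N^{-1/2}).$$
*Here $\pi$ runs over the pairings with $n_{k^+}=-n_{k^-}$ for every chord $k$, and $t_k$ runs over the integers in $N(I_{k^-}\cap I_{k^+})$.*

*Proof.* A tuple of times $(s_j)$ contributes only if $\sum_jT^{s_j}n_j=0$. Suppose the times split into an early and a late group, separated by a gap larger than $g$. Shift time so that the last early time is $0$. Let $v\in\mathbb Z^2$ be the sum over the early group, which is minus the sum over the late group.

The first expression bounds the expanding component of $v$ by a constant $C_0$. The second bounds its contracting component by $C_0\lambda^{-g}$. Only finitely many lattice vectors have both components at most $C_0$, and the nonzero ones have nonzero contracting component. So $v=0$ once $g$ exceeds a constant depending only on $T$ and the $n_j$.

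Fix such a $g$, and cut the times into clusters at all gaps larger than $g$. Each cluster has zero sum, so it has at least two elements. There are $O(N^c)$ tuples with $c$ clusters. Up to an error $O(N^{-1/2})$, we may therefore assume that every cluster has two elements.

Since the vectors lie in $R$, the two elements of a cluster have equal times and opposite vectors. Now apply (5). Dropping the requirement that different chords have separated times costs $O(1/N)$. ∎

The cluster count works for arbitrary nonzero vectors. So every noncommutative $L^{2d}$ norm of $B_N(I,W(m))$ is bounded in $N$. Also
$$\|B_N(I,W(Tm))-B_N(I,W(m))\|\le2N^{-1/2},$$
and $C(\cdot,\cdot)$ is $\alpha$-invariant in each argument. By Hölder's inequality, it suffices to prove Theorem C for reduced polynomials. For $m,n\in R$ we have $C(W(m),W(n))=\delta_{m,-n}$.

**Proof of (b).** Let $a$ be a reduced normalized observable. By $J$-invariance, $f_a(S^{-t}x_\theta)=f_a(S^tx_\theta)$. So Lemma 2 gives
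$$\phi(B_N([0,1),a)^4)=2+\int f_a\,d\omega_N+o(1),\qquad\omega_N=\frac2{N(N+1)}\sum_{0\le t<N}(N-t)\delta_{S^tx_\theta}.$$
If $\theta\in E_q$, the integral tends to $q$.

Conversely, suppose it tends to $q$ for all such $a$. Limit points of $\omega_N$ are invariant, so Lemma 1 gives $\omega_N\to\mu_q$. For continuous $f$ we thus have
$$\Sigma_N:=\sum_{t<N}(N-t)f(S^tx_\theta)=\tfrac12N^2\int f\,d\mu_q+o(N^2).$$
Also $\Sigma_{N+k}-\Sigma_N=k\sum_{t<N}f(S^tx_\theta)+O(k^2)$. Take $k=\lfloor\delta N\rfloor$, let $N\to\infty$, and then let $\delta\to0$. This shows that $x_\theta$ is generic for $\mu_q$.

**Proof of (a), sufficiency.** Let θ be $q$-uniform, so that $q\in[0,1]$ by Theorem B. Put $c(t)=\chi_{m,n}(S^tx_\theta)$ with $m,n\ne0$. By (4), the uniformity estimate also holds for negative times. A Toeplitz matrix has norm at most the supremum of its symbol. So the matrix $(c(t-s)-q)$, with $s,t$ in a range of length $O(N)$, has operator norm $o(N)$.

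In Lemma 2, replace the crossing factors by $q$ one at a time. When treating $k\to l$, fix all other times. The remaining factors then have the form $g_1(t_k)g_2(t_l)$ with $|g_i|\le1$. The error, summed over $t_k$ and $t_l$, is $o(N^2)$, uniformly in the other times. This proves (3).

**Proof of (a), necessity.** We use the four-cycle criterion for quasirandomness of Chung, Graham and Wilson [12]. Assume (3). By (b) and Theorem B, $q\in[0,1]$. Replacing $m,n$ by their orbit representatives only shifts the sequence $c(t)$, so we may take $m,n\in R$.

Let $I=[0,\delta)$ and $I'=[\delta,1)$. For pairwise disjoint intervals $I_1,I_2\subset I$ and $I_3,I_4\subset I'$, put $D_j=B_N(I_j,W(n_j))$, where $(n_1,\dots,n_4)=(m,-m,n,-n)$. In the word
$$D_1D_2D_3D_4D_2^*D_1^*D_4^*D_3^*$$
only one pairing contributes, and it has four crossings. Lemma 2 and (3) give
$$N^{-4}\sum_{t_j\in NI_j}c(t_3-t_1)\,\overline{c(t_4-t_1)}\,\overline{c(t_3-t_2)}\,c(t_4-t_2)\to q^4\prod_j|I_j|.$$

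Let $A=N^{-1}(c(t-s))_{s\in NI,\,t\in NI'}$ and $\gamma=q\sqrt{|I||I'|}$. Cut $I$ and $I'$ into $L$ equal pieces each. The terms in which $t_1,t_2$ or $t_3,t_4$ lie in the same piece contribute $O(1/L)$. Letting $L\to\infty$ gives $\operatorname{tr}\big((AA^*)^2\big)\to\gamma^4$.

Similarly, the word $D_1D_3D_1^*D_3^*$ with $I_1=I$ and $I_3=I'$ gives $\langle w,Aw'\rangle\to\gamma$, where $w,w'$ are the constant unit vectors.

Hence the largest singular value of $A$ tends to $\gamma$, and the second tends to $0$. If $\gamma>0$, write $A=\gamma\,yy'^*+o(1)$ in operator norm, with unit vectors $y,y'$. Then $\langle w,y\rangle\langle y',w'\rangle\to1$, so $yy'^*-ww'^*\to0$. Thus $\|A-\gamma ww'^*\|\to0$, and this also holds when $\gamma=0$.

Testing on exponential vectors gives, uniformly in $\xi$,
$$\sum_{s\in NI}\ \sum_{t\in NI'}(c(t-s)-q)\,e((t-s)\xi)=o(N^2).$$
Each inner sum differs from $\sum_{0\le t<N}(c(t)-q)e(t\xi)$ by at most $2\delta N+O(1)$. Letting $N\to\infty$ and then $\delta\to0$ proves $q$-uniformity.

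**Proof of (c).** If $\theta\in E_1$, then $|c(t)-1|^2=2-2\operatorname{Re}c(t)$ has mean zero, which gives $1$-uniformity.

If $\theta\in E_0$, then for every $j\geq1$ the sequence $c(t+j)\overline{c(t)}=\chi_{m,(T^j-1)n}(S^tx_\theta)$ has mean zero. Multiplying $c(t)$ by $e(t\xi)$ does not change the absolute values of these correlation sums. So van der Corput's inequality gives $0$-uniformity. ∎

## 7. Proof of Theorem D

### Part (a) and the upper bounds

We use the following result of Fan–Liao–Peyrière [13, Theorem 1.1]. For a continuous map of a compact metric space with the specification property, the set $G_\mu$ of generic points of any invariant probability measure $\mu$ has Bowen entropy $h(\mu)$. Hyperbolic toral automorphisms have specification.

Bowen entropy is the critical exponent $s$ of the sums $\sum_ie^{-sn_i}$, taken over covers by Bowen balls of large orders $n_i$ and radius $\epsilon$, in the limit $\epsilon\to0$.

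Genericity is constant along stable lines. So $G_\mu$ lifts to $E\times\mathbb R\subset V$ for some $E\subset\mathbb R$, and $x_\theta\in G_\mu$ exactly when $\theta\in E$. Since $(1,1)\in O$, the set $E$ is 1-periodic, and some rectangle $[0,1]\times[-C_0,C_0]$ covers $X$.

In the maximum metric, a Bowen ball of order $n$ and small radius $\epsilon$ is a rectangle with sides $2\epsilon\lambda^{1-n}$ and $2\epsilon$. It meets the segment $[0,1]\times\{0\}$ in boundedly many intervals, each of length $O(\lambda^{-n})$. Conversely, the product of an interval of length $\lambda^{-n}$ with $[-C_0,C_0]$ is covered by $O_\epsilon(1)$ such balls. So the Bowen entropy of $G_\mu$ is $\log\lambda\cdot\dim_HE$. This proves (a).

Entropy is affine, so $h(\mu_q)=(1-q)\log\lambda$. Hence $\dim_HE_q=1-q$, which also bounds the dimension of the $q$-uniform set from above. The ergodic theorem for $\eta$ and Fubini's theorem show that $E_0$ has full measure. All its points are regular and $0$-uniform.

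### A construction

Put $b_k=k(k-1)/2$ for $k\geq1$, and call $[b_k,b_{k+1})$ the $k$-th *block*. It has length $k$.

**Lemma 3.** *Let $\zeta_t$ be centred random variables with $|\zeta_t|\le2$, such that the families belonging to different blocks are independent. Then almost surely $\sup_\xi|\sum_{t<N}\zeta_te(t\xi)|=o(N)$.*

*Proof.* Take $N=b_{k+1}$ and fix $\xi$. The sum consists of $k$ independent centred terms, each bounded by $2k$. By Hoeffding's inequality, its modulus exceeds $\delta k^2$ with probability at most $4e^{-c\delta^2k}$, for an absolute constant $c>0$.

The sum is $O(k^4)$-Lipschitz in $\xi$, so it suffices to control $k^3$ equally spaced frequencies. Apply the union bound and Borel–Cantelli. An incomplete last block adds only $O(k)$. ∎

The next lemma glues orbit segments using homoclinic points, in the spirit of Vershik's arithmetic coding [14].

**Lemma 4.** *Let $Z$ be a union of blocks, with upper density $\bar d(Z)$. Consider the set of θ such that, for every nontrivial character $\chi$,*
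$$\sup_\xi\Big|\sum_{t<N}\big(\chi(S^tx_\theta)-1_Z(t)\big)e(t\xi)\Big|=o(N).\tag{10}$$
*This set has dimension at least $1-\bar d(Z)$. It is uncountable if $Z$ omits infinitely many blocks.*

*Proof.* Put $\beta_k=0$ if the $k$-th block lies in $Z$, and $\beta_k=1$ otherwise. Let $U_k$ be independent and uniform on $[0,1]$. Choose, measurably in $U_k$, a point of $O$ nearest to $(\lambda^kU_k,0)$, and apply $S^{-k}$ to it. This gives $(y_k,y_k')\in O$ with
$$y_k=U_k+O(\lambda^{-k}),\qquad y_k'=O(\lambda^k).$$
Define
$$\theta=\sum_k\beta_ky_k\lambda^{-b_k}.$$
Condition (10) is 1-periodic in θ, so we may reduce modulo 1 at the end.

*The orbit.* Let $t$ lie in block $k$, and consider $S^tx_\theta=(\lambda^t\theta,\lambda^{-t}\theta)$.

* The terms with $j>k$ contribute $O(\lambda^{t-b_{k+1}})$. Replacing $y_k$ by $U_k$ costs the same.
* For $j<k$, we have $(\lambda^{t-b_j}y_j,0)\equiv(0,-\lambda^{b_j-t}y_j')$ modulo $O$. These terms, together with $\lambda^{-t}\theta$, contribute $O(\lambda^{b_k-t})$.

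Hence, in $X$,
$$S^tx_\theta=(\beta_k\lambda^{t-b_k}U_k,0)+O(\lambda^{b_k-t}+\lambda^{t-b_{k+1}}).$$
The errors sum to $O(1)$ on each block, so to $O(\sqrt N)$ over $t<N$.

The unstable line is dense in $X$, so $\chi(u,0)=e(\gamma u)$ for some $\gamma\ne0$. The variable $e(\gamma\beta_k\lambda^{t-b_k}U_k)$ therefore has mean $1_Z(t)+O_\chi(\lambda^{b_k-t})$. Lemma 3 now gives (10) almost surely, simultaneously for the countably many $\chi$.

*The dimension.* For every $k$,
$$\theta=\sum_{j<k}\beta_jy_j\lambda^{-b_j}+\beta_kU_k\lambda^{-b_k}+O(\lambda^{-b_{k+1}}).$$
Let $I$ be an interval of length at most $\lambda^{-b_{L+1}}$. For each $k\le L$ with $\beta_k=1$, the event $\theta\in I$ confines $U_k$ to an interval of length $C_1\lambda^{-k}$ determined by $I$ and $U_1,\dots,U_{k-1}$. Successive conditioning gives
$$\mathbb P(\theta\in I)\le\prod_{k\le L,\ \beta_k=1}C_1\lambda^{-k}\le\lambda^{-(1-\bar d(Z)-o(1))\,b_{L+1}}.$$
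Since $b_{L+2}/b_{L+1}\to1$, the mass distribution principle gives the dimension bound. If infinitely many $\beta_k$ equal $1$, the product tends to $0$. Then the law of θ has no atoms, so the set is uncountable. ∎

### Parts (b) and (c)

For $q<1$, put each block into $Z$ independently with probability $q$. Apply Lemma 3 to $\zeta_t=1_Z(t)-q$, and fix a realization for which its conclusion holds. Then $Z$ has density $q$, and (10) says that θ is $q$-uniform.

For $q=1$, let $Z$ omit exactly the blocks with square index. Then $Z$ has density $1$, and (10) says that θ is $1$-uniform. In both cases, Lemma 4 and the upper bound prove (b).

Finally, choose $Z$ with lower density $0$ and upper density in $(0,\delta]$. By (10) with $\xi=0$, the means of $\chi(S^tx_\theta)$ diverge. So (R1) fails on a set of dimension at least $1-\delta$. Letting $\delta\to0$ and applying Theorem A proves (c). ∎
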